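\documentclass[12pt]{article}
\usepackage[width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dw}{d_{\mathrm{W}}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\law}{\mathscr{L}}

\begin{document}

\title{\large\bf STEIN'S METHOD, ZERO BIASING AND THE TWO-SIDED MAXWELL DISTRIBUTION: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{MPS} bounded the Wasserstein distance from a zero-mean random variable $W$ to the two-sided Maxwell distribution by a sum of four expectations involving a generalized zero-bias transform $W^\star$. In this article we give a one-page proof that the distance is at most $4\,\IE|W-W^\star|$. This contains their theorem, with a smaller constant in the first term and with the other three terms removed. The singularity of their Stein equation is cancelled by subtracting a quadratic polynomial from the solution, after which a single Lipschitz estimate is needed. As an application, the symmetric Many Interacting Worlds configurations for the first excited state of the harmonic oscillator converge at rate $\sqrt{\log N}/N$.
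\end{abstract}

\section{Introduction}

\citet{HDW} model a quantum particle by its positions $x_1>\dots>x_N$ in $N$ interacting classical worlds. For the ground state of the harmonic oscillator, \citet{ML} used the zero-bias transformation of \citet{GR} to prove that the empirical distribution of these positions is asymptotically Gaussian. For the first excited state, \citet{MPS} proposed the recursion
\begin{equation}\label{rec}
x_{n+1}^3=x_n^3-\frac{3}{S_n},\qquad S_n=\sum_{i=1}^n\frac1{x_i},\qquad 1\le n<N.
\end{equation}
The limit predicted by quantum theory is now the law of a two-sided Maxwell variable $M$, which has density $x^2e^{-x^2/2}/\sqrt{2\pi}$ on $\IR$. Their main result (Theorem 3.6; we use the numbering of the arXiv version throughout) concerns a zero-mean variable $W$ coupled to its $x^2$-generalized-zero-bias transform $W^\star$. It states that
\begin{align}
\dw(\law(W),\law(M))&\le\lambda_1\IE|W-W^\star|+\lambda_2\IE\big[|W|\,|W-W^\star|\big]\nonumber\\
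&\qquad+\lambda_3\IE\left|\frac1W-\frac1{W^\star}\right|+\lambda_4\IE\left|1-\frac{W^\star}{W}\right|\label{old}
\end{align}
for finite constants $\lambda_i$, for which they give the values $6$, $7$, $18$ and $22$. The difficulty is that the Maxwell density vanishes at the origin. Their proof passes to a second Stein equation, built from the Stein kernel, and then bounds four functions derived from its solution.

Our contribution is a short, self-contained proof of \eqref{old} with $\lambda_1=4$ and $\lambda_2=\lambda_3=\lambda_4=0$. There are two steps. First, the singular part of the solution is a multiple of $1/x$, and the hypothesis $\IE W=0$ allows it to be discarded. Second, what remains is an average of elementary functions whose derivatives can be bounded by inspection. We need no Stein kernel, no Gaussian tail estimate and no previously known bound on solutions of Stein equations.

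The model for our inequality is the Gaussian zero-bias bound of \citet[Theorem 1.1]{Gold}, which has the same form with constant $2$; \citet{CT} used it to obtain the optimal rate $\sqrt{\log N}/N$ in the ground state. On the half-line, the transformation considered here is, up to scale, the $(3,2)$-generalized equilibrium transformation of \citet{PRR}, who prove a Kolmogorov bound for it. Later work on excited states has turned to the density approach to Stein's method. \citet{MS} bound the distance from symmetric configurations to radial laws, the Maxwell law included, and evaluate their bounds numerically to obtain rates. \citet{LS} prove the rate $\sqrt{\log N}/N$ at every energy level for a different family of configurations. We therefore claim no novelty for the order of convergence in our application. We know of no earlier proof of \eqref{old} other than the original one.

In Section \ref{sec2} we recall the transformation and state the results. Section \ref{sec3} proves the main theorem and then applies it to the recursion \eqref{rec}.

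\section{The generalized zero-bias bound}\label{sec2}

The following is the case $b(x)=x^2$ of Definition 3.1 of \citet{MPS}, in which their normalizing constant $\IE[W^2/b(W)]$ equals $1$.

\begin{definition}\label{def}
Let $W$ and $W^\star$ be almost surely nonzero. Then $W^\star$ has the \emph{$x^2$-generalized-zero-bias distribution} of $W$ if
\begin{equation}\label{bias}
\IE\left[\frac{f'(W^\star)}{(W^\star)^2}\right]=\IE\left[\frac{f(W)}{W}\right]
\end{equation}
whenever $f\colon\IR\to\IR$ is absolutely continuous on bounded intervals and $\IE|f(W)/W|<\infty$.
\end{definition}

The Wasserstein distance $\dw(\law(X),\law(Y))$ is the supremum of $|\IE h(X)-\IE h(Y)|$ over all $1$-Lipschitz functions $h\colon\IR\to\IR$.

\begin{theorem}\label{main}
Let $\IE W=0$, and let $W^\star$, defined on the same probability space, have the $x^2$-generalized-zero-bias distribution of $W$. Then
$$\dw(\law(W),\law(M))\le 4\,\IE|W-W^\star|.$$
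In particular, \eqref{old} holds with $\lambda_1=4$ and any positive $\lambda_2,\lambda_3,\lambda_4$.
\end{theorem}

No symmetry of $W$ is assumed, and no integrability of $1/W$. The next result sharpens the rate $\sqrt{(\log N)/N}$ that \citet[Corollary 3.7]{MPS} deduced from \eqref{old}.

\begin{corollary}\label{cor}
Let $N$ be even, and let $x_1>\dots>x_N$ be a solution of \eqref{rec} that is symmetric, meaning that $x_n=-x_{N+1-n}$ for all $n$. Its empirical distribution $\IP_N$ satisfies
$$\dw(\IP_N,\law(M))\le\frac{16\sqrt{1+\log(N/2)}}{N-1}.$$
\end{corollary}

Their corollary is stated for monotonic zero-mean solutions, although its proof uses symmetry. Remark \ref{counter} shows that those two conditions alone are not sufficient. This point has no bearing on \eqref{old} or on Theorem \ref{main}.

\section{The Stein equation and its solution}\label{sec3}

\subsection{Removing the singularity}

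Fix a $1$-Lipschitz function $h$. After subtracting a constant we may suppose that $\IE h(M)=0$, and then
\begin{equation}\label{h0}
|h(0)|=\big|\IE[h(0)-h(M)]\big|\le\IE|M|=\sqrt{8/\pi}.
\end{equation}
As in \citet{MPS}, we start from the usual solution of the Gaussian Stein equation for $x^2h(x)$, up to sign:
\begin{equation}\label{g}
g(x)=e^{x^2/2}\int_x^\infty t^2h(t)e^{-t^2/2}\,dt=-e^{x^2/2}\int_{-\infty}^x t^2h(t)e^{-t^2/2}\,dt.
\end{equation}
This function is continuously differentiable, with
\begin{equation}\label{ode}
g'(x)=xg(x)-x^2h(x).
\end{equation}
Inserting $g$ into \eqref{bias} would produce $g(x)/x$, which has a pole unless $g(0)=0$. We work instead with
$$v(x)=\frac{g(x)-g(0)}{x}\quad(x\ne0),\qquad v(0)=0,$$
which is continuous because $g'(0)=0$.

\begin{proposition}\label{lip}
The function $v$ is $3$-Lipschitz.
\end{proposition}

\begin{proof}
By \eqref{g}, replacing $h(x)$ by $h(-x)$ turns $g(x)$ into $-g(-x)$ and $v(x)$ into $v(-x)$. Since $v$ is continuous, it is therefore enough to consider $x>0$. The substitution $t=\sqrt{x^2+r^2}$ in the first integral of \eqref{g} gives $g(x)=\int_0^\infty t\,h(t)\,re^{-r^2/2}\,dr$. Hence
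\begin{equation}\label{avg}
v(x)=\int_0^\infty v_r(x)\,re^{-r^2/2}\,dr,\qquad\text{where}\quad v_r(x)=\frac{t\,h(t)-r\,h(r)}{x}.
\end{equation}
For fixed $r>0$, the function $v_r$ is locally Lipschitz on $(0,\infty)$. Using $dt/dx=x/t$ and $x^2=t^2-r^2$, we find for almost every $x$ that
\begin{align*}
v_r'(x)&=h'(t)+\frac{h(t)}{t}-\frac{t\,h(t)-r\,h(r)}{t^2-r^2}\\
&=h'(t)+\frac{r}{t(t+r)}\left[h(r)-r\,\frac{h(t)-h(r)}{t-r}\right].
\end{align*}
The bracket is at most $|h(0)|+2r$ in absolute value, and the factor in front of it is at most $1/(2r)$ because $t>r$. So $v_r$ is Lipschitz with constant $2+|h(0)|/(2r)$. By \eqref{avg} and \eqref{h0}, $v$ is Lipschitz with constant
$$\int_0^\infty\left(2+\frac{|h(0)|}{2r}\right)re^{-r^2/2}\,dr=2+\frac{|h(0)|}{2}\sqrt{\frac\pi2}\le3.\qedhere$$
\end{proof}

\subsection{Maxwell approximation}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\IE|W-W^\star|<\infty$, so that Lipschitz functions of $W$ and of $W^\star$ are integrable. With $h$, $g$ and $v$ as above, put
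$$f(x)=g(x)-g(0)\left(1+\frac{x^2}{2}\right).$$
For $x\neq0$, the definition of $v$ and \eqref{ode} give
$$\frac{f(x)}{x}=v(x)-\frac{g(0)}{2}\,x,\qquad\frac{f'(x)}{x^2}=v(x)-h(x).$$
Thus $f(W)/W$ is integrable, and since $\IE W=0$, identity \eqref{bias} reads
$$\IE v(W^\star)-\IE h(W^\star)=\IE v(W).$$
By Proposition \ref{lip},
$$|\IE h(W)|=\big|\IE[h(W)-h(W^\star)]+\IE[v(W^\star)-v(W)]\big|\le(1+3)\,\IE|W-W^\star|.$$
As $\IE h(M)=0$, taking the supremum over $h$ completes the proof.
\end{proof}

\subsection{Application to the recursion}

The coupling below and the estimate of $x_1$ follow \citet{ML} and \citet[Section 4.3]{MPS}. We give the details, including a rescaling that is needed because \eqref{bias} forces a finite variance to equal $3$ (take $f(x)=x^3$), whereas $\IP_N$ has variance $3(N-1)/N$.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $Y\sim\IP_N$, and let $Y^\star$ have density $x^2S_n/(N-1)$ on $(x_{n+1},x_n)$ for $1\le n<N$. By \eqref{rec}, this density is nonnegative and gives each interval mass $1/(N-1)$. Symmetry implies $\IE Y=0$ and $S_N=0$, so summation by parts yields
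$$(N-1)\,\IE\left[\frac{f'(Y^\star)}{(Y^\star)^2}\right]=\sum_{n=1}^{N-1}S_n\big[f(x_n)-f(x_{n+1})\big]=\sum_{n=1}^N\frac{f(x_n)}{x_n}=N\,\IE\left[\frac{f(Y)}{Y}\right].$$
With $s^2=(N-1)/N$, it follows that $W=Y/s$ and $W^\star=Y^\star/s$ satisfy \eqref{bias}. For any coupling of $Y$ and $Y^\star$, Theorem \ref{main} and the triangle inequality now give
\begin{equation}\label{tri}
\dw(\IP_N,\law(M))\le4\,\IE|Y-Y^\star|+(1-s)\,\IE|M|\le4\,\IE|Y-Y^\star|+\frac2N.
\end{equation}

For $x\in(x_{n+1},x_n)$, both $\IP(Y>x)=n/N$ and $\IP(Y^\star>x)$ lie between $(n-1)/(N-1)$ and $n/(N-1)$. Under the quantile coupling we therefore have
$$\IE|Y-Y^\star|=\int_{x_N}^{x_1}\big|\IP(Y>x)-\IP(Y^\star>x)\big|\,dx\le\frac{2x_1}{N-1}.$$
Finally, let $m=N/2$. Then $x_{m+1}<0$, and $S_n\ge n/x_1$ for $n\le m$, so
$$x_1^3<x_1^3-x_{m+1}^3=\sum_{n=1}^m\frac{3}{S_n}\le3x_1(1+\log m).$$
Thus $x_1\le\sqrt{3(1+\log m)}$. The result follows from \eqref{tri}, since $8\sqrt3+2<16$.
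\end{proof}

\begin{remark}\label{counter}
Symmetry cannot be replaced by the zero-mean condition in Corollary \ref{cor}. Let $N\ge64$ and $0<\delta\le N^{-2}$. Start \eqref{rec} at the root $x_1\in(\sqrt3,2)$ of $x_1^3-3x_1=\delta^3$, so that $x_2=\delta$ and $1/\delta\le S_2\le2/\delta$. We claim that
$$-6N\delta\le x_n^3\le-\delta,\qquad\frac1{2\delta}\le S_n\le\frac2\delta\qquad(3\le n\le N).$$
Indeed, the bounds on $S_2,\dots,S_{n-1}$ put each decrement $3/S_i$, $2\le i<n$, in $[3\delta/2,6\delta]$, which gives the bounds on $x_n^3$. Then $S_2\ge S_n\ge1/\delta-N\delta^{-1/3}\ge1/(2\delta)$, and the claim follows by induction.

The sequence is thus strictly decreasing and depends continuously on $\delta$. Its sum tends to $\sqrt3$ as $\delta\to0$, and is less than $3-(N-2)N^{-2/3}<0$ at $\delta=N^{-2}$. Some intermediate $\delta$ gives a zero-mean solution. Only two of its terms are positive, so these solutions do not converge in distribution to $M$. Accordingly, Corollary 3.7 of \citet{MPS} should be read as a statement about symmetric solutions, which is the case treated in its proof.
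\end{remark}

\end{document}
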